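\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tup}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Forming Probably Stable Communities Greedily}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The members of a social network must be split into connected groups, and
their preferences are known only on a random sample of groups. Igarashi,
Sliwinski and Zick proved that if the network is a forest, one can
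efficiently find a partition that a fresh random group is unlikely to block.
We give a short, elementary proof. Suitably chosen players take turns
discarding the sampled group they like least, and groups are then formed
greedily in the reverse order. Whoever discarded a group ends up in one that
she likes at least as much, so no sampled group blocks; a union bound
finishes the proof. The algorithm never consults the network, so the same
proof covers unknown forests. It uses $O((n+\log\frac1\delta)/\eps)$ samples
and only ordinal information. We also give a short proof that a single cycle
rules out such a guarantee.
\end{abstract}

\section{Introduction}\label{sec:intro}

The secretary of a walking club has to divide its members into parties for
the coming season. Each party must be held together by friendships, and the
members care about who walks with them. The secretary cannot ask about every
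possible party; all she has is the feedback from past outings. Can she choose
the parties so that the next group to go out together is unlikely to want to
break away?

This is a \emph{hedonic game} on an \emph{interaction network}, and the
secretary is looking for a \emph{PAC stable} partition in the sense of
\citet{SZ17}. The main theorem of \citet[Theorem~4.1]{ISZ19} says that she
can find one efficiently whenever the network is a forest. Its proof runs the
dynamic program of \citet{Dem04} on the sample. It shows that each entry of
the program is nearly optimal for a modified preference order, which itself
depends on the sample, and so it must also handle the dependence between
entries. When the forest is unknown, a second argument first learns a forest
and then transfers the guarantee through two auxiliary distributions. In this
paper we obtain both results from one short argument.

\medskip\noindent{\bf Our contribution}
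We prove the theorem from three observations.
\begin{enumerate}
\item Every nonempty family of connected coalitions in a forest has a
\emph{pivot}: a player who belongs to all the coalitions that meet some
fixed member of the family.
\item Greedy packing covers a pivot whatever the order, so a pivot can safely
send her least favorite coalition to the end of the queue.
\item A forest on $n$ players has at most $2^{n-1}$ partitions into connected
coalitions.
\end{enumerate}
The proof (Theorem~\ref{thm:main}) uses no outside result. It needs
$\lceil((n-1)\ln2+\ln\frac1\delta)/\eps\rceil$ samples, which is never more
than the original $\lceil\frac n\eps\ln\frac n\delta\rceil$. Since pivots can
be recognized from the sample alone, unknown forests need no further work
(Corollary~\ref{cor:unknown}). To complete the characterization, we also
reprove the impossibility result for graphs with a cycle
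(Theorem~\ref{thm:cycle}).

\medskip\noindent{\bf Related work}
The closest earlier simplification is due to \citet[Theorem~3.2]{JZ20}. They
show that it suffices to find a partition that no sampled coalition blocks,
and they point out that this applies to forests. We follow the same plan.
Their reduction bounds a shattering dimension and then applies a VC-type
theorem, which gives $O((n\log\frac1\eps+\log\frac1\delta)/\eps)$ samples. We
use the standard counting argument of \citet{BEHW87} instead.

Finding an unblocked partition amounts to finding a stable matching in a
hypergraph of subtrees. This can be done with Demange's dynamic program
\citep[see also][]{IE16}, or by computing a kernel in a chordal graph through
clique cutsets \citep{PIM20}; \citet{CK26} attribute the latter reduction to
Cs\'aji. The simplest method we know of, and the closest to ours, is that of
\citet[Theorem~5.1]{BCS25}. Given the rooted tree, they take a coalition
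whose top vertex is deepest, remove it together with every coalition that
this vertex ranks lower, and recurse; an induction shows that the stable
matching of the smaller instance extends to the larger one. Thus the shortest
route to the theorem that we can assemble from the literature consists of
this recursion and the reduction of Jha and Zick, preceded by a tree
reconstruction algorithm \citep{CDS04} if the forest is not given.

Our first observation is the same fact about deepest tops, which is classical
in the study of subtrees and chordal graphs \citep[see][]{Gav74}. We use it
differently: the deepest coalition only certifies the pivot, and the
coalition removed is the pivot's \emph{worst}. It then does not matter which
of the remaining coalitions covers her. We therefore need the packing of
those coalitions only to be maximal, rather than stable, and the induction on
stability and the extension step both disappear. This use of maximality also
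has a precedent. \citet{BDM93} prove that kernels exist in clique-acyclic
orientations of complements of strongly perfect graphs, that is, of graphs in
which every induced subgraph has a clique meeting all maximal independent
sets. The coalitions containing a pivot form such a clique, and our second
observation can be read as an algorithmic special case of their theorem.

\section{Preliminaries}\label{sec:prelim}

We work in the model of \citet{ISZ19}. The players are $N=\{1,\dots,n\}$, and
a \emph{coalition} is a nonempty subset of $N$. A \emph{hedonic game}
specifies a utility $v_i(S)\in\mathbb R$ for each coalition $S$ and each
$i\in S$; ties are allowed. For a partition $\pi$ of $N$, we write $\pi(i)$
for the part containing $i$. A coalition $S$ \emph{(strongly) blocks} $\pi$
if $v_i(S)>v_i(\pi(i))$ for all $i\in S$. Two coalitions \emph{meet} if they
share a player; in particular, every coalition meets itself.

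\subsection{Interaction Networks}

Let $G=\tup{N,E}$ be an undirected graph. A coalition is \emph{connected} if
it induces a connected subgraph of $G$, and a partition is \emph{feasible} if
all its parts are connected.

\begin{definition}\label{def:class}
The class $\calH_G$ consists of the games in which $v_i(\{i\})=0$ for every
player $i$, and $v_i(S)<0$ whenever $i\in S$ and $S$ is not connected.
\end{definition}

We call a coalition $S$ \emph{acceptable} if $v_i(S)\ge0$ for all $i\in S$.
In a game from $\calH_G$, singletons are acceptable, and acceptable
coalitions are connected.

\subsection{PAC Stabilizability}

Let $\eps,\delta\in(0,1)$, and let $\calD$ be a distribution over
coalitions.\footnote{One may also let $\calD$ produce the empty set. Such
draws are ignored and do not count as blocking.} A partition $\pi$ is
\emph{$\eps$-PAC stable} if
\[
\Pr_{S\sim\calD}[S\text{ blocks }\pi]<\eps .
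\]
An algorithm receives $m=m(n,\eps,\delta)$ independent draws $S$ from
$\calD$, each labeled with $(v_i(S))_{i\in S}$. It \emph{PAC stabilizes} a
class $\calH$ if the following holds for every game in $\calH$ and all
$\calD,\eps,\delta$: whenever an $\eps$-PAC stable partition exists, the
algorithm returns one with probability at least $1-\delta$. It does so
\emph{efficiently} if both $m$ and its running time are polynomial in $n$,
$\frac1\eps$ and $\log\frac1\delta$.

\section{PAC Stabilizability by Greedy Packing}\label{sec:main}

We begin with the main theorem.

\begin{theorem}\label{thm:main}
For every forest $G$, the class $\calH_G$ is efficiently PAC stabilizable.
Specifically, given
\[
m=\left\lceil\frac{(n-1)\ln 2+\ln(1/\delta)}{\eps}\right\rceil
\]
samples, Algorithm~\ref{alg:greedy} runs in polynomial time and returns a
feasible partition, which is $\eps$-PAC stable with probability at least
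$1-\delta$.
\end{theorem}

\begin{proof}
Call player $i$ a \emph{pivot} of a family $\calF$ of coalitions if there is
a \emph{witness} $W\in\calF$ such that every member of $\calF$ that meets $W$
contains $i$. In particular, $i\in W$. Algorithm~\ref{alg:greedy} lets pivots
discard the acceptable samples one at a time, and then packs them greedily,
starting with the one discarded last. All ties are broken arbitrarily.

\begin{algorithm}[ht]
\caption{Discard, then pack}\label{alg:greedy}
\begin{algorithmic}[1]
\Statex \textbf{Input:} the player set $N$ and $m$ labeled samples
\Statex \textbf{Output:} a partition $\pi$ of $N$
\State let $\calF$ be the set of acceptable sampled coalitions, and let $k=|\calF|$
\For{$t=k,k-1,\dots,1$}
  \State choose a pivot $i_t$ of $\calF$
  \State let $T_t$ minimize $v_{i_t}$ among the members of $\calF$ containing $i_t$
  \State remove $T_t$ from $\calF$
\EndFor
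\For{$t=1,2,\dots,k$}
  \State keep $T_t$ if it meets no coalition kept so far
\EndFor
\State \Return the kept coalitions, together with a singleton for each uncovered player
\end{algorithmic}
\end{algorithm}

\smallskip\noindent\emph{Step 1: a pivot exists whenever $\calF\ne\emptyset$.}
Root each tree of $G$. Every member of $\calF$ is connected, so it has a
\emph{top}, its unique vertex nearest the root, and it contains the upward
path from each of its vertices to its top. Choose $W\in\calF$ whose top $i$
is as deep as possible. Suppose that $T\in\calF$ meets $W$ at $x$. Both tops
lie on the path from $x$ to the root, and the top of $T$ is no deeper than
$i$. Hence the path from $x$ to the top of $T$ contains $i$, and so $i\in T$.

To find a pivot, try each $W\in\calF$ and intersect the members of $\calF$
that meet it. This takes $O(nm^2)$ operations, so the whole algorithm takes
$O(nm^3)$.

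\smallskip\noindent\emph{Step 2: no sample blocks the output $\pi$.}
All parts of $\pi$ are acceptable, so $\pi$ is feasible and no unacceptable
coalition blocks it. Now consider $T_t$. It was discarded when
$\calF=\{T_1,\dots,T_t\}$, so the witness of $i_t$ is some $T_s$ with
$s\le t$. By the greedy rule, $T_s$ meets a kept coalition $T_r$ with
$r\le s$ (possibly itself). As $T_s$ is a witness, $i_t\in T_r$. The choice
of $T_t$ now gives
\[
v_{i_t}(\pi(i_t))=v_{i_t}(T_r)\ge v_{i_t}(T_t),
\]
so $T_t$ does not block $\pi$.

\smallskip\noindent\emph{Step 3: counting.}
A feasible partition is determined by the set of edges lying inside its
parts, so there are at most $2^{|E|}\le2^{n-1}$ feasible partitions. A fixed
partition that is not $\eps$-PAC stable is blocked by none of the $m$ samples
with probability at most $(1-\eps)^m\le e^{-\eps m}$. By Step~2 and a union
bound, the algorithm returns such a partition with probability at most
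$2^{n-1}e^{-\eps m}\le\delta$.
\end{proof}

\begin{remark}[Ordinal Preferences]
Algorithm~\ref{alg:greedy} only asks a player to compare two sampled
coalitions, or a sampled coalition and her singleton. As in the original
theorem, rankings of these coalitions are therefore enough.
\end{remark}

\begin{remark}[Running Time]
If $G$ is given, we can compute all tops once and take a deepest remaining
top as the pivot. Each round of discarding then costs $O(m)$ operations, for
a total of $O(nm+m^2)$.
\end{remark}

We turn to the converse \citep[Theorem~4.3]{ISZ19}. The three coalitions
below come from the original proof, which fixes a distribution and analyzes
two games. It is shorter to fix one game and perturb the distribution.

\begin{theorem}\label{thm:cycle}
If $G$ contains a cycle, then no algorithm PAC stabilizes $\calH_G$.
\end{theorem}

\begin{proof}
Label the vertices of a cycle $1,\dots,\ell$ in order. Let $S_1=\{1,2\}$,
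$S_2=\{2,3\}$ and $S_3=\{3,\dots,\ell\}\cup\{1\}$. These coalitions are
connected, and $S_j\cap S_{j+1}=\{j+1\}$, where $j\in\{1,2,3\}$ and $j\pm1$
is read cyclically. Let $S_j$ give utility $2$ to player $j$ and $1$ to its
other members. Singletons give $0$, and all other coalitions give $-1$. This
game belongs to $\calH_G$.

A partition contains at most one of $S_1,S_2,S_3$. If it contains none, all
three block it. If it contains $S_j$, then player $j$ has her highest
utility, so neither $S_{j-1}$ nor $S_j$ blocks. However, $S_{j+1}$ does:
player $j+1$ improves from $1$ to $2$, and its other members from at most $0$
to $1$.

Take $\eps=\frac13$ and $\delta=\frac12$. For $0<\eta<\frac16$, let $\calD_j$
give probability $\frac13-2\eta$ to $S_{j+1}$ and $\frac13+\eta$ to each of
$S_{j-1}$ and $S_j$. Under $\calD_j$, a partition is $\eps$-PAC stable
exactly when it contains $S_j$. A PAC stabilizing algorithm, even a
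randomized one, must therefore return a partition containing $S_j$ with
probability $p_j(\eta)\ge\frac12$ under $\calD_j$. The number of samples does
not depend on $\eta$, so $p_j$ is a polynomial in $\eta$, and
$p_j(0)\ge\frac12$ by continuity. At $\eta=0$ the three distributions
coincide, which leaves three disjoint events of probability at least
$\frac12$ each, a contradiction.
\end{proof}

Note that this proof uses the definition exactly as \citet{ISZ19} state it:
the algorithm must succeed whenever an $\eps$-PAC stable partition exists,
even if, as here, every partition is blocked by some coalition.

\section{Unknown Interaction Networks}\label{sec:unknown}

We now recover Theorem~5.4 of \citet{ISZ19}, in which the learner knows only
that the network is some forest.

\begin{corollary}\label{cor:unknown}
The union of the classes $\calH_G$ over all forests $G$ on $N$ is efficiently
PAC stabilizable, with the same number of samples as in
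Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
Neither Algorithm~\ref{alg:greedy} nor $m$ depends on $G$. Apply
Theorem~\ref{thm:main} to the true forest.
\end{proof}

\section{Conclusions and Future Work}

The forest plays just two roles in our proof: it supplies pivots, and it
limits the number of feasible partitions. The second role is minor, as there
are at most $n^n$ partitions of any kind. Hence Algorithm~\ref{alg:greedy},
with $\lceil(n\ln n+\ln\frac1\delta)/\eps\rceil$ samples, PAC stabilizes any
class of games in which singletons have utility zero and every nonempty
family of acceptable coalitions has a pivot. We would like to know which
natural restrictions on preferences supply pivots on networks with cycles.
Such a condition offers more than the mere existence of stable partitions:
stable matchings always exist in normal hypergraphs, yet finding one is
PPAD-complete \citep{Csa26}.

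\end{document}
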